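\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
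\newcommand{\Ical}{\mathcal I}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Sc}{\mathcal S_{\mathrm c}}
\newcommand{\Pmix}{\mathcal P^{\mathrm{mix}}}
\newcommand{\emp}{\widehat\mu}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cl}{\operatorname{cl}}

\title{A pathwise Hewitt--Savage law\\and the characterization of composite strong laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that almost sure limit theorems for independent and identically distributed sequences have pathwise versions that require no assumption on the distribution. For each event in a $\sigma$-algebra containing those of the classical strong laws and laws of the iterated logarithm, we construct one $e$-process, valid under all i.i.d.\ laws, that diverges on every path which does not behave as its own limiting empirical distribution prescribes. As applications, we obtain necessary and sufficient conditions on an arbitrary family of distributions for the composite strong law of Ruf, Larsson, Koolen, and Ramdas [2023], and for its Marcinkiewicz--Zygmund and two-sided iterated logarithm analogues. For continuous $e$-processes, the condition is that every weak limit of the family has the relevant moment. For dominated families, we prove a minimax formula for the inverse capital measure of these events. A coin-tossing example shows that the results do not extend to all exchangeable events.
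\end{abstract}

\section{Introduction}

Let $(X_n)_{n\in\NN}$ be independent and identically distributed (i.i.d.) with law $\mu$, and write $S_n:=\sum_{i=1}^nX_i$. By Kolmogorov's strong law of large numbers (SLLN), the event
\begin{equation}\label{eq:adiv}
A^{(1)}:=\{S_n/n\text{ has no finite limit}\}
\end{equation}
has probability zero exactly when $\mu$ has a finite mean. Ville's theorem \cite{ville} then provides a nonnegative martingale that diverges on every path in $A^{(1)}$. Now suppose that $\mu$ is only known to lie in a family $\Pcal$. Ruf, Larsson, Koolen, and Ramdas \cite[Theorem~3.1]{rlkr} show that some $\Pcal$-$e$-process diverges on every path in a set $A$ if and only if the \emph{inverse capital measure}
\begin{equation}\label{eq:nu}
\nu_\Pcal[A]:=\inf_{\tau:\,A\subseteq\{\tau<\infty\}}\ \sup_{\mu\in\Pcal}\ \mu^{\otimes\NN}[\tau<\infty]
\end{equation}
vanishes, where $\tau$ ranges over stopping times. The \emph{composite} SLLN is said to hold for $\Pcal$ if $\nu_\Pcal[A^{(1)}]=0$.

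Which families have this property? It is not enough that each member has a mean, since the property fails for truncated Cauchy laws \cite{rlkr}. Uniform integrability is enough \cite[Theorem~4.3]{rlkr}, and it was conjectured there that a condition of that kind is needed. Ruf and Waudby-Smith \cite{rws} used concentration inequalities to obtain composite versions of the Marcinkiewicz--Zygmund SLLN and of the upper half of the law of the iterated logarithm (LIL), again for uniformly integrable moments. They also showed that the composite SLLN holds for the symmetric laws on $\{-b,b\}$, $b\in\NN$, which are not uniformly integrable \cite[Appendix~A]{rws}. The exact condition was left open.

We determine it for all of these limit theorems, and many others, at once. The main result, Theorem~\ref{thm:main}, is a pathwise form of the Hewitt--Savage zero--one law \cite{hs}. For a large class of events $A$, it gives an $e$-process for the family of \emph{all} i.i.d.\ laws with the following property. On any path $\omega$ where the process stays bounded, the empirical distributions converge to a law $\emp(\omega)$, and
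\[
\omega\in A\quad\Longleftrightarrow\quad \emp(\omega)^{\otimes\NN}[A]=1.
\]
A classical limit theorem therefore implies its own pathwise version, and no concentration inequality specific to that theorem is needed. Section~\ref{sec:composite} deduces necessary and sufficient conditions for composite strong laws over arbitrary families. Section~\ref{sec:minimax} shows that, for dominated families, a composite strong law can fail only if the ordinary one fails under a limit of mixtures from the family. Appendix~\ref{sec:examples} contains counterexamples that delimit these results. All of our results concern the existence of divergent $e$-processes, and we do not estimate how fast they grow.

Pathwise proofs of individual limit theorems are a central theme of Shafer and Vovk \cite{sv}; see Sasai, Miyabe, and Takemura \cite{smt} for the LIL. Takemura, Vovk, and Shafer \cite{tvs} study zero--one laws in that framework and treat permutable events generated by a single sequence. For the distribution-uniform SLLNs of Chung \cite{chung} and Waudby-Smith, Larsson, and Ramdas \cite{wlr}, which ask for more than we do, uniform integrability is necessary. Our proof of Theorem~\ref{thm:main} borrows two ideas from algorithmic randomness. One is to test a class of measures by a test that depends on the measure, which goes back to Martin-L\"of \cite{ml} and Levin \cite{levin}; see \cite{bghrs}. The other is to shrink a cover of an invariant set by iteration, as in Ku\v cera \cite{kucera} and in the effective Kolmogorov zero--one law of Bienvenu et al.\ \cite{bdhms}, both of which concern a single measure. Finally, Ram and Ramdas \cite{ramramdas} construct power-one tests for weakly compact nulls, and Ramdas \cite{ramdas} characterizes when such tests exist. Their $e$-processes diverge almost surely under each alternative. A composite strong law requires divergence on every path of $A$, including paths that are typical for no i.i.d.\ law, and Theorem~\ref{thm:main} is what connects the two requirements.

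\subsubsection*{Notation and conventions}
Let $\XX$ be a Polish space and let $\Omega:=\XX^\NN$ carry the product topology and its Borel $\sigma$-algebra $\Fcal$. The coordinates $(X_n)_{n\in\NN}$ generate the filtration $(\Fcal_n)_{n\in\NN_0}$. We take $\XX=\RR$ whenever moments are discussed. The set of probability measures on $\XX$, with the weak topology, is $\Mcal$. We write $\mu(f):=\int f\dd\mu$ and $\PP_\mu:=\mu^{\otimes\NN}$, with expectation $\EE_\mu$. A family $\Pcal$ is a nonempty subset of $\Mcal$, and $\cl\Pcal$ is its weak closure.

A \emph{$\Pcal$-$e$-process} is a nonnegative adapted process $(E_n)_{n\in\NN_0}$ with $\EE_\mu[E_\tau]\le1$ for all $\mu\in\Pcal$ and all stopping times $\tau$, where $E_\infty:=\limsup_nE_n$. We call it \emph{continuous} if each $E_n$ is a continuous function of $X_1,\dots,X_n$. A subset of $\Omega$ is \emph{exchangeable} if it is invariant under all finite permutations of the coordinates. We put $\emp_n:=n^{-1}\sum_{i=1}^n\delta_{X_i}$ and write $\emp$ for its limit in $\Mcal$. Any condition involving $\emp$ includes the requirement that this limit exists. We read $\log\log n$ as $1$ for $n\le2$, and a supremum of nonnegative quantities over the empty set as $0$.

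\section{A pathwise Hewitt--Savage law}\label{sec:main}

Let us first describe the events that we treat. Call a set \emph{observable} if it equals $\{\tau<\infty\}$ for a stopping time $\tau$, or equivalently if it is a countable union of events in $\bigcup_n\Fcal_n$. Open sets are observable.

\begin{definition}[Strong-law events]
Let $\Scal$ be the $\sigma$-algebra generated by the exchangeable sets that are countable intersections of observable sets. Let $\Sc\subseteq\Scal$ be generated by the exchangeable sets that are countable intersections of open sets.
\end{definition}

Suppose that $(Y_n)_{n\in\NN}$ is adapted and that $\limsup_nY_n$ is unchanged by finite permutations, as happens whenever each $Y_n$ is a symmetric function of $X_1,\dots,X_n$. Since
\[
\Big\{\limsup_nY_n\ge c\Big\}=\bigcap_{m\in\NN}\bigcup_{n\ge m}\{Y_n>c-1/m\},
\]
the variable $\limsup_nY_n$ is $\Scal$-measurable, and it is $\Sc$-measurable if the $Y_n$ are continuous. In this way $\Sc$ contains the events appearing in the SLLNs, in the LILs of Hartman--Wintner, Chung, and Strassen, and in the almost sure central limit theorem. It also contains $\{S_n>b_n\text{ infinitely often}\}$ for any boundary $(b_n)$. Strong laws for $U$-statistics with measurable kernels concern events in $\Scal$.

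\begin{theorem}[A pathwise Hewitt--Savage law]\label{thm:main}
For every $A\in\Scal$ there is a nondecreasing $\Mcal$-$e$-process $(E_n)_{n\in\NN_0}$ such that, for every $\omega\in\Omega$ with $\sup_nE_n(\omega)<\infty$, the limit $\emp(\omega)$ exists and
\begin{equation}\label{eq:main}
\one_A(\omega)=\PP_{\emp(\omega)}[A].
\end{equation}
If $A\in\Sc$, then the $e$-process can be chosen continuous.
\end{theorem}

Section~\ref{sec:proof-main} contains the proof. One process can serve countably many events, since processes $E^{(j)}$ as in the theorem can be combined into $\sum_{j\le n}2^{-j}E_n^{(j)}$.

Under each $\PP_\mu$, the identity \eqref{eq:main} holds almost surely for every exchangeable event, by the classical zero--one law. The content of the theorem is that all exceptional paths can be detected sequentially, without knowing $\mu$. This is false for general exchangeable events, even when $\XX=\{0,1\}$; see Proposition~\ref{prop:coin}.

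Applied to partial sums, the theorem gives pathwise versions of the three classical laws together with their converses.

\begin{corollary}[Pathwise strong laws without moment assumptions]\label{cor:classical}
Fix $q\in(1,2)$. There is a continuous, nondecreasing $\Mcal$-$e$-process such that, on every path where it is bounded, $\emp$ exists and the following statements hold.
\begin{enumerate}[(i)]
\item $S_n/n$ has a finite limit if and only if $\int|x|\dd\emp<\infty$. The limit is then the mean of $\emp$.
\item $S_n-na=o(n^{1/q})$ for some $a\in\RR$ if and only if $\int|x|^q\dd\emp<\infty$.
\item $S_n-na=O(\sqrt{n\log\log n})$ for some $a\in\RR$ if and only if $\int x^2\dd\emp<\infty$. In that case, with $s$ the standard deviation of $\emp$,
\begin{equation}\label{eq:lil}
\limsup_{n\to\infty}\frac{S_n-na}{\sqrt{2n\log\log n}}=s
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{S_n-na}{\sqrt{2n\log\log n}}=-s.
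\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
Let $b_n$ be one of $n$, $n^{1/q}$, and $\sqrt{2n\log\log n}$. For rational $c,c'$, let $D_b(c,c')$ be the event that for some $a\in\RR$ we have $-c'b_n\le S_n-na\le cb_n$ for all large $n$. Eliminating $a$ gives
\[
D_b(c,c')=\bigcup_{m\in\NN}\ \bigcap_{n,k\ge m}\Big\{\frac{S_n-cb_n}{n}\le\frac{S_k+c'b_k}{k}\Big\}.
\]
This set is exchangeable and is a countable union of closed sets, so it lies in $\Sc$. Apply Theorem~\ref{thm:main} to all of these events and to $\{\limsup_nS_n/n\ge c\}$ for rational $c$. If the resulting process is bounded at $\omega$, then $\PP_{\emp(\omega)}$-almost every path belongs to exactly the same events of this countable list as $\omega$ does.

The list determines every property of $(S_n)$ in the statement. Indeed, the events in (i) and (ii) have the form $\bigcap_{c>0}D_b(c,c)$, and the event in (iii) is $\bigcup_cD_b(c,c)$. On the latter, the upper limit in \eqref{eq:lil} is the infimum of those $c$ for which some $D_b(c,c')$ occurs, and the lower limit is described similarly. It remains to apply, under $\PP_{\emp(\omega)}$, the theorems of Kolmogorov and Marcinkiewicz--Zygmund \cite{mz} with their converses, and the Hartman--Wintner LIL \cite{hw} with Strassen's converse \cite{strassen}.
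\end{proof}

Some limit theorems involve the unknown law through more than its mean. These are covered as well when the dependence is continuous.

\begin{proposition}[Statistics that depend on the law]\label{prop:dependent}
Let $\Rcal\subseteq\Mcal$, and let $y_n:\Rcal\times\XX^n\to\RR$ be continuous and symmetric in its last $n$ arguments. For $\mu\in\Rcal$, let $z(\mu)\in[-\infty,\infty]$ be the $\PP_\mu$-almost sure value of $\limsup_ny_n(\mu,X_1,\dots,X_n)$. There is a continuous, nondecreasing $\Mcal$-$e$-process such that
\[
\limsup_{n\to\infty}y_n(\emp,X_1,\dots,X_n)=z(\emp)
\]
on every path where the process is bounded and $\emp\in\Rcal$.
\end{proposition}

The proof is at the end of Section~\ref{sec:proof-main}. For instance, let $\Rcal$ be the set of atomless laws on $\RR$ and let $y_n$ be the normalized Kolmogorov--Smirnov distance between $\emp_n$ and $\mu$. The proposition then gives a pathwise version of Smirnov's LIL.

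\section{Necessary and sufficient conditions for composite strong laws}\label{sec:composite}

We now fix a family $\Pcal$ and think of $A$ as the event that some limit theorem fails. The answer to the question of the introduction is simplest for continuous $e$-processes.

\begin{theorem}[Composite strong laws with continuous $e$-processes]\label{thm:continuous}
Let $\Pcal$ be any family and let $A\in\Sc$. Some continuous $\Pcal$-$e$-process diverges on every path in $A$ if and only if
\[
\PP_\mu[A]=0\quad\text{for every }\mu\in\cl\Pcal.
\]
For any $A\in\Scal$, this condition implies that $\nu_\Pcal[A]=0$.
\end{theorem}

In particular, $\nu_\Pcal[A]=\sup_{\mu\in\Pcal}\PP_\mu[A]$ for every weakly closed family and every $A\in\Scal$. Neither compactness nor any uniformity in $\mu$ is required.

A discontinuous $e$-process can exploit features of the data that are lost in weak limits. To treat all $e$-processes, we use the following notion.

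\begin{definition}[Separation]\label{def:separated}
A set $\Bcal\subseteq\Mcal$ is \emph{separated from} $\Pcal$ if there are bounded measurable functions $h_1,h_2,\dots$, each depending on finitely many coordinates, such that
\[
\sup_j\EE_\mu[h_j]\le0\quad\text{for all }\mu\in\Pcal,
\qquad\text{and}\qquad
\sup_j\EE_\mu[h_j]>0\quad\text{for all }\mu\in\Bcal.
\]
\end{definition}

This condition is due to Ramdas \cite[Theorem~3.1]{ramdas}. He proves that it holds if and only if there is a power-one test of $\Pcal$ against $\Bcal$, meaning a stopping time with $\sup_{\mu\in\Pcal}\PP_\mu[\tau<\infty]<1$ and $\PP_\mu[\tau<\infty]=1$ for all $\mu\in\Bcal$.

\begin{theorem}[Composite strong laws with arbitrary $e$-processes]\label{thm:measurable}
Let $\Pcal$ be any family.
\begin{enumerate}[(i)]
\item Every exchangeable set $A$, measurable or not, satisfies $\nu_\Pcal[A]\in\{0,1\}$.
\item For $A\in\Scal$, we have $\nu_\Pcal[A]=0$ if and only if $\Bcal_A:=\{\mu\in\Mcal:\PP_\mu[A]=1\}$ is separated from $\Pcal$.
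\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof-composite}. By part (ii), the composite SLLN holds for $\Pcal$ exactly when $\Pcal$ can be tested with power one against the laws that have no finite mean. Part (i) has no analogue for the upper probabilities of \cite{tvs}, where a permutable event can have upper probability $1/2$.

Let us specialize to partial sums. Recall $A^{(1)}$ from \eqref{eq:adiv}. For $q\in(1,2)$, let $A^{(q)}$ be the event that no $a\in\RR$ satisfies $S_n-na=o(n^{1/q})$. Let $A^{(2)}$ be the complement of the event that the sample mean and the sample standard deviation have finite limits $a$ and $s$ for which \eqref{eq:lil} holds. As in the proof of Corollary~\ref{cor:classical}, these events lie in $\Sc$, and $\PP_\mu[A^{(q)}]=0$ if and only if $\int|x|^q\dd\mu<\infty$.

\begin{corollary}[Composite SLLNs and two-sided LILs]\label{cor:composite}
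Let $q\in[1,2]$ and let $\Pcal$ be a family of laws on $\RR$.
\begin{enumerate}[(i)]
\item Some continuous $\Pcal$-$e$-process diverges on $A^{(q)}$ if and only if every law in $\cl\Pcal$ has a finite $q$th absolute moment.
\item If the laws in $\Pcal$ are supported on $\ZZ$, then the condition in (i) is equivalent to $\nu_\Pcal[A^{(q)}]=0$.
\item If $\Pcal$ is convex, then $\nu_\Pcal[A^{(q)}]=0$ if and only if $\sup_{\mu\in\Pcal}\int|x|^q\dd\mu<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Theorem~\ref{thm:continuous}. It gives sufficiency in (ii), and also in (iii) because a bound on the $q$th absolute moment passes to weak limits.

For necessity, let $\mu$ be a total variation limit of laws in $\Pcal$. Then $\PP_\mu[\tau\le n]\le\sup_{\mu'\in\Pcal}\PP_{\mu'}[\tau<\infty]$ for all $n$ and $\tau$, so $\PP_\mu[A^{(q)}]\le\nu_\Pcal[A^{(q)}]$. This proves (ii), since weak limits on $\ZZ$ are total variation limits. If the supremum in (iii) is infinite, choose $\mu_j\in\Pcal$ with $\int|x|^q\dd\mu_j\ge2^j$ and take $\mu=\sum_j2^{-j}\mu_j$.
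\end{proof}

The corollary applies, for example, to the family of all log-concave laws and to the location--scale family of any law with a finite $q$th moment. It also applies to $\{\mu:\int|x|^q\dd\mu\le1\}$, whose $q$th moments are not uniformly integrable. For this last family with $q=1$, one could alternatively count the upcrossings of the reversed martingale $S_n/n$, in the manner of V'yugin \cite{vyugin}.

\begin{remark}
The events in \cite[Appendix~A]{rws} are centered at zero, and Theorem~\ref{thm:continuous} applies to them directly. For $\{S_n/n^{1/q}\not\to0\}$ with $q\in[1,2)$, the condition is that every law in $\cl\Pcal$ has mean zero and a finite $q$th moment. When $q>1$, this holds for every centered family with bounded $q$th moments. For $\{\limsup_n|S_n|/\sqrt{2n\log\log n}>\bar\sigma\}$, the condition is just that every law in $\Pcal$ is centered with variance at most $\bar\sigma^2$, since such laws form a closed set.
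\end{remark}

\section{A minimax formula for dominated families}\label{sec:minimax}

Theorem~\ref{thm:measurable} tells us how to certify that a composite strong law holds. We now ask how to certify that it fails. Let $\Pmix$ be the set of probability measures $\QQ$ on $(\Omega,\Fcal)$ for which there are finite convex combinations $\QQ_1,\QQ_2,\dots$ of the measures $\PP_\mu$, $\mu\in\Pcal$, such that
\[
\lim_{i\to\infty}\ \sup_{B\in\Fcal_k}|\QQ_i[B]-\QQ[B]|=0\qquad\text{for every }k\in\NN.
\]
Taking $B=\{\tau\le k\}$ shows that every $\QQ\in\Pmix$ and every stopping time $\tau$ satisfy
\begin{equation}\label{eq:weak-duality}
\QQ[\tau<\infty]\le\sup_{\mu\in\Pcal}\PP_\mu[\tau<\infty].
\end{equation}
Hence $\QQ[A]\le\nu_\Pcal[A]$ for all $A\in\Fcal$. This is the mechanism behind the truncated Cauchy example of \cite{rlkr}, where $\QQ$ is the i.i.d.\ Cauchy law. For dominated families there is no other obstruction.

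\begin{theorem}[A minimax formula for the inverse capital measure]\label{thm:minimax}
Suppose that all laws in $\Pcal$ are absolutely continuous with respect to one $\sigma$-finite measure. Then
\[
\nu_\Pcal[A]=\max_{\QQ\in\Pmix}\QQ[A]\qquad\text{for every }A\in\Scal.
\]
\end{theorem}

The maximum cannot be restricted to i.i.d.\ laws (Example~\ref{ex:mixtures}), and the formula can fail without domination (Example~\ref{ex:undominated}). The theorem rests on the following result about tests. Recall that a subset of $\Mcal$ is analytic if it is empty or a continuous image of $\NN^\NN$, and that Borel sets are analytic.

\begin{proposition}[Least favorable mixtures for power-one tests]\label{prop:kraft}
Let $\Pcal$ be as in Theorem~\ref{thm:minimax} and let $\Bcal\subseteq\Mcal$ be analytic. If $\Bcal$ is not separated from $\Pcal$, then there is a probability measure $\rho$ concentrated on $\Bcal$ such that $\int\PP_\mu\,\rho(\mathrm d\mu)\in\Pmix$.
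\end{proposition}

We prove this in Section~\ref{sec:proof-kraft}. Conversely, such a $\rho$ rules out a power-one test, by \eqref{eq:weak-duality}. The proposition is thus a sequential counterpart of the Le Cam--Kraft theorem \cite{kraft}. The general criteria in \cite{lrr,ramdas} use weak-$*$ closed convex hulls, which contain finitely additive measures. Here the obstruction is a single countably additive mixture, even though $\Bcal$ need not be dominated.

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
If $\nu_\Pcal[A]=0$, the claim follows from \eqref{eq:weak-duality}. Otherwise, Theorem~\ref{thm:measurable} shows that $\nu_\Pcal[A]=1$ and that the Borel set $\Bcal_A$ is not separated from $\Pcal$. The mixture given by Proposition~\ref{prop:kraft} assigns probability one to $A$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:dependent}}\label{sec:proof-main}

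We treat two cases together.
\begin{itemize}
\item In the \emph{measurable case}, $\Hcal$ is the set of bounded measurable functions of finitely many coordinates, and a set is called \emph{admissible} if it is observable.
\item In the \emph{continuous case}, $\Hcal$ is the set of bounded continuous functions of finitely many coordinates, and a set is called \emph{admissible} if it is open.
\end{itemize}
In both cases, $\bigcup_j\{h_j>0\}$ is admissible for any $h_1,h_2,\ldots\in\Hcal$. Let $\Wcal$ be the set of pointwise suprema of sequences of nonnegative functions in $\Hcal$. Every member of $\Wcal$ is an increasing limit of such functions, and hence the sum of a series of them. The class $\Wcal$ contains the indicators of admissible sets. It is closed under countable sums and suprema, finite products, and finite permutations of the coordinates.

Call $N\subseteq\Omega$ \emph{$\Pcal$-negligible} if for every $\eps>0$ there is $w\in\Wcal$ with $w\ge1$ on $N$ and $\sup_{\mu\in\Pcal}\EE_\mu[w]\le\eps$. When $\Pcal=\Mcal$ we simply say \emph{negligible}. By summing such functions, we see that countable unions of $\Pcal$-negligible sets are $\Pcal$-negligible, and that $w$ may be taken infinite on $N$.

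Take such a $w$, infinite on $N$, for $\eps=1$. Write it as the increasing limit of nonnegative $w_j\in\Hcal$, where $w_j$ is $\Fcal_{k_j}$-measurable and $1\le k_1<k_2<\cdots$. Then
\begin{equation}\label{eq:eprocess}
E_n:=\sup\{w_j:k_j\le n\}
\end{equation}
is a nondecreasing $\Pcal$-$e$-process that diverges on $N$, and it is continuous in the continuous case. To prove Theorem~\ref{thm:main}, it therefore suffices to show that \eqref{eq:main} holds off a negligible set.

\subsubsection*{Step I: Selecting bets from the data.}
For $k\in\NN$, define the blocks $B_i^k:=(X_{(i-1)k+1},\dots,X_{ik})$ and their empirical laws $\emp_{n,k}:=n^{-1}\sum_{i=1}^n\delta_{B_i^k}$. We regard an $\Fcal_k$-measurable $h\in\Hcal$ as a function on $\XX^k$ and write $\|h\|$ for its supremum norm. For all $\mu\in\Mcal$ and $\alpha\in(0,1)$, Hoeffding's inequality and a union bound give
\begin{equation}\label{eq:hoeffding}
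\PP_\mu\big[\exists n:\ |\emp_{n,k}(h)-\EE_\mu[h]|>\|h\|\,r_n(\alpha)\big]\le\alpha,
\qquad
r_n(\alpha):=\sqrt{\frac2n\log\frac{2n(n+1)}{\alpha}}.
\end{equation}
The next lemma lets us place a bet $u_j$ once the data indicate that $\EE_\mu[h_j]>0$, at almost the cost we would pay if we knew $\mu$.

\begin{lemma}\label{lem:plugin}
For $j\in\NN$, let $h_j,u_j\in\Hcal$, where $u_j\ge0$ and $h_j$ is $\Fcal_{k_j}$-measurable. For every $\eps>0$ there is $w\in\Wcal$ such that $w\ge u_j$ on $\{\limsup_n\emp_{n,k_j}(h_j)>0\}$ for every $j$, and
\begin{equation}\label{eq:plugin}
\EE_\mu[w]\le\EE_\mu\Big[\sup_{j:\,\EE_\mu[h_j]>0}u_j\Big]+\eps\qquad\text{for all }\mu\in\Mcal.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\alpha_j\in(0,1)$ with $\sum_j\alpha_j\|u_j\|\le\eps$, and put
\[
D_j:=\bigcup_n\big\{\emp_{n,k_j}(h_j)>\|h_j\|\,r_n(\alpha_j)\big\},\qquad w:=\sup_ju_j\one_{D_j}\in\Wcal.
\]
The lower bound on $w$ holds because $r_n(\alpha_j)\to0$. If $\EE_\mu[h_j]\le0$, then $\PP_\mu[D_j]\le\alpha_j$ by \eqref{eq:hoeffding}. These indices therefore contribute at most $\eps$ to $\EE_\mu[w]$.
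\end{proof}

We will apply the lemma to sequences $(u_j)$ that are monotone in $j$. The expectation and the supremum in \eqref{eq:plugin} can then be interchanged.

\subsubsection*{Step II: Existence of the limiting empirical law.}

\begin{lemma}\label{lem:limit}
Let $k\in\NN$ and let $h\in\Hcal$ be $\Fcal_k$-measurable. Off a negligible set, $\emp$ exists and $\emp_{n,k}(h)\to\EE_{\emp}[h]$.
\end{lemma}

\begin{proof}
We first show that no mass escapes. Let $g_j\in\Hcal$ be $\Fcal_k$-measurable with $1\ge g_j\downarrow0$ pointwise. We claim that
\begin{equation}\label{eq:no-escape}
\inf_j\limsup_n\emp_{n,k}(g_j)=0\qquad\text{off a negligible set.}
\end{equation}
Fix $\delta\in(0,1)$ and $m\in\NN$, and apply Lemma~\ref{lem:plugin} with
\[
h_j:=g_j-\delta,\qquad u_j:=\prod_{i=1}^m\big(1-g_j(B_i^k)\big).
\]
Since $u_j\uparrow1$ on every path, we have $w\ge1$ wherever the left side of \eqref{eq:no-escape} exceeds $\delta$. If $\EE_\mu[h_j]>0$, then $\EE_\mu[u_j]\le(1-\delta)^m$ by independence of the blocks. Hence $\EE_\mu[w]\le(1-\delta)^m+\eps$ for all $\mu$. As $m$ and $\eps$ are arbitrary, the set where the left side exceeds $\delta$ is negligible. A union over rational $\delta$ proves \eqref{eq:no-escape}.

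Next, fix a complete compatible metric on $\XX^k$ and a dense sequence $(x_i)$. For each $l\in\NN$, apply \eqref{eq:no-escape} to
\[
g_j(x):=1\wedge\big(l\operatorname{dist}(x,\{x_1,\dots,x_j\})\big).
\]
Increasing $j$ takes care of any finitely many values of $n$. So off a negligible set, for all $l$ and all $\eta>0$, some finite union of balls of radius $1/l$ has $\emp_{n,k}$-mass at least $1-\eta$ for every $n$. By completeness, $(\emp_{n,k})_{n\in\NN}$ is tight off that set. The same holds for $\emp_n=\emp_{n,1}$.

To identify the limits, fix a countable convergence-determining family $\Dcal$ of continuous functions $\XX\to[0,1]$ that contains $1$ and is closed under products. Tensor products $f=f_1\otimes\dots\otimes f_k$ of members of $\Dcal$ determine probability measures on $\XX^k$. For such an $f$, the admissible set
\[
\bigcup_{n,n'}\Big\{\Big|\emp_{n,k}(f)-\prod_{i=1}^k\emp_{n'}(f_i)\Big|>r_n(\alpha)+k\,r_{n'}(\alpha)\Big\}
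\]
has probability at most $(k+1)\alpha$ under every $\PP_\mu$, by \eqref{eq:hoeffding}. Outside it, $\emp_{n,k}(f)$ and $\prod_i\emp_n(f_i)$ converge to a common limit. As $\alpha$ is arbitrary and $\Dcal$ is countable, this convergence holds for all such $f$ off a negligible set. Combining it with tightness, first for $k=1$ and then for the given $k$, we find that off a negligible set $\emp$ exists and $\emp_{n,k}\to\emp^{\otimes k}$ weakly. This proves the lemma for continuous $h$.

In the measurable case, the bounded Borel functions on $\XX^k$ for which the lemma holds form a vector space containing the bounded continuous functions. Suppose that $h_j$ belong to this space and $0\le h_j\uparrow h\le1$. Off a negligible set, for every $j$,
\[
\limsup_n\big|\emp_{n,k}(h)-\EE_{\emp}[h]\big|\le\limsup_n\emp_{n,k}(h-h_j)+\EE_{\emp}[h-h_j].
\]
By \eqref{eq:no-escape}, the right side tends to zero as $j\to\infty$ off a further negligible set. The functional monotone class theorem completes the proof.
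\end{proof}

In Lemma~\ref{lem:plugin}, we may now add to $w$ a function that has arbitrarily small expectation and is infinite on the exceptional sets of Lemma~\ref{lem:limit} for $h_1,h_2,\dots$. Together with \eqref{eq:plugin}, we can therefore require that
\begin{equation}\label{eq:plugin-limit}
w\ge u_j\quad\text{on }\{\EE_{\emp}[h_j]>0\},\qquad j\in\NN.
\end{equation}

\subsubsection*{Step III: Shrinking a cover of an exchangeable set.}

\begin{lemma}\label{lem:shrink}
Let $A$ be any exchangeable set, let $U\supseteq A$ be admissible, and let $r\in(0,1)$ and $\eps>0$. There is $v\in\Wcal$ such that $v\ge1$ on $A$, and $\EE_\mu[v]<\eps$ for every $\mu$ with $\PP_\mu[U]\le r$.
\end{lemma}

\begin{proof}
Given $v\in\Wcal$ and $\delta>0$, we construct $v'\in\Wcal$ with $v'=v$ on $A$ and
\begin{equation}\label{eq:shrink}
\EE_\mu[v']\le\PP_\mu[U]\,\EE_\mu[v]+\delta\qquad\text{for all }\mu\in\Mcal.
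\end{equation}
Write $v=\sum_jg_j$, where $0\le g_j\in\Hcal$ is $\Fcal_{k_j}$-measurable. Choose $n_j\in\NN$ with $\sum_j\|g_j\|n_j^{-1/2}\le\delta$. Let $\pi_{j,i}:\Omega\to\Omega$ interchange the first and the $i$th block of length $k_j$, with $\pi_{j,1}$ the identity. Define
\[
v':=\sum_jg_j\cdot\frac1{n_j}\sum_{i=1}^{n_j}\one_U\circ\pi_{j,i}\ \in\Wcal.
\]
If $\omega\in A$, then $\pi_{j,i}\omega\in A\subseteq U$ for all $j$ and $i$, so $v'(\omega)=v(\omega)$. Each $\pi_{j,i}$ is an involution that preserves $\PP_\mu$, and $g_j\circ\pi_{j,i}=g_j(B_i^{k_j})$. The $j$th summand of $v'$ thus has expectation
\[
\EE_\mu\big[\one_U\,\emp_{n_j,k_j}(g_j)\big]
\le\PP_\mu[U]\,\EE_\mu[g_j]+\EE_\mu\big|\emp_{n_j,k_j}(g_j)-\EE_\mu[g_j]\big|
\le\PP_\mu[U]\,\EE_\mu[g_j]+\frac{\|g_j\|}{\sqrt{n_j}}.
\]
Summing over $j$ proves \eqref{eq:shrink}. Now start from $v=1$ and repeat the construction $m$ times. The result equals one on $A$, and its expectation is at most $r^m+m\delta$ whenever $\PP_\mu[U]\le r$. Choose $m$ and then $\delta$ to make this less than $\eps$.
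\end{proof}

\subsubsection*{Step IV: Combining Steps I--III.}
Let $A=\bigcap_mU_m$ be exchangeable, with each $U_m$ admissible. By the Hewitt--Savage law, $\PP_\mu[A]\in\{0,1\}$ for all $\mu$. A path on which $\emp$ exists and \eqref{eq:main} fails therefore lies in one of the sets
\[
N_1:=\{\PP_{\emp}[U]=1\}\setminus U,\qquad N_2:=A\cap\{\PP_{\emp}[U]\le r\},
\]
where $U=U_1\cap\dots\cap U_m$ for some $m$, and $r\in(0,1)$ is rational. We show that each of these countably many sets is negligible. Fix $\eps>0$.

For $N_1$, choose $g_j\in\Hcal$ with $0\le g_j\uparrow\one_U$. Put $u_j:=1-g_j$ and $h_j:=\eps-u_j$, and take $w$ satisfying \eqref{eq:plugin} and \eqref{eq:plugin-limit}. The sequence $(u_j)$ is monotone, and $\EE_\mu[h_j]>0$ means that $\EE_\mu[u_j]<\eps$. Hence $\EE_\mu[w]\le2\eps$ for all $\mu$. On $N_1$ we have $u_j=1$ for all $j$ and $\EE_{\emp}[u_j]\to0$, so $w\ge1$ there.

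For $N_2$, take $v$ from Lemma~\ref{lem:shrink} and choose $u_j\in\Hcal$ with $0\le u_j\uparrow v$. Again put $h_j:=\eps-u_j$ and take the corresponding $w$, so that $\EE_\mu[w]\le2\eps$ for all $\mu$. On $N_2$ we have $\EE_{\emp}[u_j]\le\EE_{\emp}[v]<\eps$ for every $j$. Hence $w\ge\sup_ju_j=v\ge1$ there.

Finally, let $\Gcal$ be the class of events for which, off a negligible set, $\emp$ exists and \eqref{eq:main} holds. By the above and Lemma~\ref{lem:limit}, $\Gcal$ contains the generators of $\Scal$ in the measurable case and those of $\Sc$ in the continuous case. It is clearly closed under complements. If $A_1,A_2,\ldots\in\Gcal$, then off a negligible set $\PP_{\emp}[A_j]=\one_{A_j}\in\{0,1\}$ for all $j$, and so
\[
\PP_{\emp}\Big[\bigcup_jA_j\Big]=\sup_j\PP_{\emp}[A_j]=\one_{\bigcup_jA_j}.
\]
Thus $\Gcal$ is a $\sigma$-algebra, which completes the proof of Theorem~\ref{thm:main}.\qed

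\begin{proof}[Proof of Proposition~\ref{prop:dependent}]
We work in the continuous case. Enumerate $\Dcal$ as $(f_i)$ and metrize $\Mcal$ by $d(\mu,\mu'):=\sum_i2^{-i}|\mu(f_i)-\mu'(f_i)|$. Let $G$ be the set where $d(\emp_k,\emp)\le k^{-1/4}$ for all large $k$. For $\alpha\in(0,1)$, put $s_k:=\sum_i2^{-i}r_k(2^{-i}\alpha)$, so that $s_k=o(k^{-1/4})$. By \eqref{eq:hoeffding}, the open set
\[
\bigcup_{k,k'}\{d(\emp_k,\emp_{k'})>s_k+s_{k'}\}
\]
has probability at most $\alpha$ under every $\PP_\mu$. A path outside it on which $\emp$ exists belongs to $G$. Hence $G^c$ is negligible.

Fix a rational $c$. For $m\le n\le k$, let $V_{m,n,k}$ be the interior of
\[
\big\{y_n(\mu,X_1,\dots,X_n)>c-1/m\ \text{ for all }\mu\in\Rcal\text{ with }d(\mu,\emp_k)\le k^{-1/4}\big\}.
\]
The open sets $U_m:=\bigcup_{k\ge n\ge m}V_{m,n,k}$ decrease in $m$, and $U_m$ is invariant under permutations of the first $m$ coordinates. So $A_c:=\bigcap_mU_m$ lies in $\Sc$. We claim that on $G\cap\{\emp\in\Rcal\}$,
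\begin{equation}\label{eq:Ac}
A_c\text{ occurs}\quad\Longleftrightarrow\quad\limsup_ny_n(\emp,X_1,\dots,X_n)\ge c.
\end{equation}
For the forward implication, take $\mu=\emp$ in the definition of $V_{m,n,k}$, which is allowed once $m$ is large. For the converse, fix $m$ and choose $n\ge m$ with $y_n(\emp,X_1,\dots,X_n)>c-1/m$ at $\omega$. By continuity, there is $\eta>0$ such that this inequality persists for all paths near $\omega$ and all $\mu\in\Rcal$ with $d(\mu,\emp(\omega))<\eta$. Choose $k\ge n$ with $d(\emp_k(\omega),\emp(\omega))+k^{-1/4}<\eta$. Since $\emp_k$ is continuous, $\omega\in V_{m,n,k}$. This proves \eqref{eq:Ac}.

As $\PP_\mu[G\cap\{\emp=\mu\}]=1$, it follows that $\PP_\mu[A_c]=\one\{z(\mu)\ge c\}$ for $\mu\in\Rcal$. Now apply \eqref{eq:main} and \eqref{eq:Ac} for all rational $c$, and use \eqref{eq:eprocess}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:continuous} and~\ref{thm:measurable}}\label{sec:proof-composite}

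We keep the conventions of Section~\ref{sec:proof-main}. Both proofs use the following lemma.

\begin{lemma}\label{lem:separated}
Let $A\in\Scal$ in the measurable case and $A\in\Sc$ in the continuous case. If $\Bcal_A$ is separated from $\Pcal$ by functions $h_j\in\Hcal$, then $A$ is $\Pcal$-negligible.
\end{lemma}

\begin{proof}
Take $u_j=1$ in \eqref{eq:plugin} and \eqref{eq:plugin-limit}. Then $w\ge1$ on $\{\emp\in\Bcal_A\}$, and $\EE_\mu[w]\le\eps$ for all $\mu\in\Pcal$. So $\{\emp\in\Bcal_A\}$ is $\Pcal$-negligible. By Step IV, the rest of $A$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuous}]
Suppose that a continuous $\Pcal$-$e$-process diverges on $A$. For $c>0$, the open set $U:=\{\sup_nE_n>c\}$ contains $A$ and satisfies $\PP_\mu[U]\le1/c$ for all $\mu\in\Pcal$. The map $\mu\mapsto\PP_\mu$ is weakly continuous, so the portmanteau theorem extends this bound to $\cl\Pcal$. Letting $c\to\infty$ proves necessity.

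Conversely, suppose that $\Bcal_A$ does not meet $\cl\Pcal$. For each $\mu_0\notin\cl\Pcal$, there are bounded continuous $f_1,\dots,f_l$ and $\delta>0$ such that $\sum_i(\mu(f_i)-\mu_0(f_i))^2\ge\delta$ for all $\mu\in\Pcal$. As in the compact case treated in \cite{ramdas}, two observations suffice to detect this. The function
\begin{equation}\label{eq:quadratic}
h:=\delta-\sum_{i=1}^l\big(f_i(X_1)-\mu_0(f_i)\big)\big(f_i(X_2)-\mu_0(f_i)\big)
\end{equation}
has $\EE_\mu[h]=\delta-\sum_i(\mu(f_i)-\mu_0(f_i))^2$. This is nonpositive on $\Pcal$ and positive on a neighborhood of $\mu_0$. Since $\Mcal$ is second countable, countably many such neighborhoods cover the complement of $\cl\Pcal$. So $\Bcal_A$ is separated from $\Pcal$ by continuous functions. Lemma~\ref{lem:separated} and \eqref{eq:eprocess} give a $\Pcal$-$e$-process that diverges on $A$, and it is continuous if $A\in\Sc$.
\end{proof}

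\begin{proof}[Proof of Theorem~\ref{thm:measurable}]
We work in the measurable case. A $\Pcal$-negligible set has $\nu_\Pcal$-measure zero, as one sees by stopping the process \eqref{eq:eprocess} at a high level.

Suppose that $\nu_\Pcal[A]<1$. Then $A\subseteq U:=\{\tau<\infty\}$, where $\sup_{\mu\in\Pcal}\PP_\mu[U]\le r$ for some $r\in(0,1)$. If $A$ is exchangeable, Lemma~\ref{lem:shrink} shows that it is $\Pcal$-negligible. This proves (i). If $A\in\Scal$, then the functions $h_j:=\one\{\tau\le j\}-r$ separate $\Bcal_A$ from $\Pcal$, which proves necessity in (ii). Sufficiency is Lemma~\ref{lem:separated}.
\end{proof}

\section{Proof of Proposition~\ref{prop:kraft}}\label{sec:proof-kraft}

Let $\Ical$ be the class of subsets of $\Mcal$ that are separated from $\Pcal$. It is closed under subsets and countable unions, and $\Bcal\notin\Ical$ by assumption. We will attach a convex set of densities to each set outside $\Ical$. We then split one density over smaller and smaller pieces of $\Bcal$, changing it only slightly each time.

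\subsubsection*{Step I: Treating all sample sizes at once.}
Let $\YY$ be the disjoint union of the spaces $\XX^k$, $k\in\NN$, which is Polish. For $\mu\in\Mcal$, define the probability measure $\widetilde\mu:=\sum_k2^{-k}\mu^{\otimes k}$ on $\YY$. The map $\mu\mapsto\widetilde\mu$ is weakly continuous. Let $\lambda\in\Mcal$ dominate $\Pcal$, so that $\widetilde\mu\ll\widetilde\lambda$ for all $\mu\in\Pcal$. All $L^p$ spaces below refer to $\widetilde\lambda$, and $\langle f,g\rangle:=\int fg\dd\widetilde\lambda$.

For a bounded Borel function $g$ on $\YY$, put $p(g):=\sup_{\mu\in\Pcal}\widetilde\mu(g)$. The functions
\[
h_j:=\sum_{k\le j}2^{-k}g(X_1,\dots,X_k)-p(g)-2^{-j}\|g\|
\]
have nonpositive expectation under every law in $\Pcal$, and $\EE_\mu[h_j]\to\widetilde\mu(g)-p(g)$ for all $\mu\in\Mcal$. Therefore
\begin{equation}\label{eq:ideal}
\{\mu\in\Mcal:\widetilde\mu(g)>p(g)\}\in\Ical.
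\end{equation}

\subsubsection*{Step II: Essential suprema and their dual sets.}
For $\Ccal\subseteq\Mcal$ with $\Ccal\notin\Ical$, define
\[
p_\Ccal(g):=\inf\big\{c\in\RR:\{\mu\in\Ccal:\widetilde\mu(g)>c\}\in\Ical\big\}.
\]
The closure properties of $\Ical$ show that the infimum is attained and that $p_\Ccal$ is sublinear. Using also \eqref{eq:ideal}, we have
\begin{equation}\label{eq:bounds}
\inf_{\mu\in\Ccal}\widetilde\mu(g)\le p_\Ccal(g)\le\sup_{\mu\in\Ccal}\widetilde\mu(g)
\qquad\text{and}\qquad p_\Ccal(g)\le p(g).
\end{equation}
If $g=0$ almost everywhere for $\widetilde\lambda$, then $p_\Ccal(\pm g)\le p(\pm g)=0$. By sublinearity, $p_\Ccal$ is therefore well defined on $L^\infty$, even if the laws in $\Ccal$ are singular with respect to $\lambda$.

We next represent $p_\Ccal$ by densities, following the usual argument for functionals with the Fatou property \cite{delbaen}. For $c\in\RR$ and $R>0$, consider the convex set
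\[
H:=\{g\in L^\infty:\|g\|_{L^\infty}\le R,\ p_\Ccal(g)\le c\}.
\]
Suppose that $g_i\in H$ converge to $g$ in $L^2$. After passing to a subsequence and changing the functions on a null set, we may assume that the convergence is bounded and holds everywhere. Then $\widetilde\mu(g_i)\to\widetilde\mu(g)$ for every $\mu\in\Mcal$, so
\[
\{\mu\in\Ccal:\widetilde\mu(g)>c\}\subseteq\bigcup_i\{\mu\in\Ccal:\widetilde\mu(g_i)>c\}\in\Ical.
\]
Thus $H$ is closed in $L^2$. Being convex, it is weakly closed in $L^2$ and hence weak-$*$ closed in $L^\infty$. By the Krein--\v Smulian theorem, $p_\Ccal$ is weak-$*$ lower semicontinuous. It is therefore the support function of the nonempty closed convex set
\[
K(\Ccal):=\{f\in L^1:\langle f,g\rangle\le p_\Ccal(g)\text{ for all }g\in L^\infty\}.
\]

If $\Ccal=\bigcup_{j\in\NN}\Ccal_j$, then $p_\Ccal=\sup\{p_{\Ccal_j}:\Ccal_j\notin\Ical\}$, again because $\Ical$ is closed under subsets and countable unions. A closed convex subset of $L^1$ is determined by its support function, so
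\begin{equation}\label{eq:hull}
K(\Ccal)=\text{the $L^1$-closed convex hull of }\bigcup_{j:\,\Ccal_j\notin\Ical}K(\Ccal_j).
\end{equation}

\subsubsection*{Step III: Constructing the mixture.}
Write $\Bcal=\{\mu_z:z\in\NN^\NN\}$ with $z\mapsto\mu_z$ continuous. For a finite sequence $s$ of positive integers, let $[s]$ be the set of $z$ that begin with $s$, and put $\Bcal_s:=\{\mu_z:z\in[s]\}$. Then $\Bcal_s=\bigcup_j\Bcal_{sj}$.

We define weights $a_s\ge0$ recursively. Whenever $a_s>0$, we ensure that $\Bcal_s\notin\Ical$ and choose some $f_s\in K(\Bcal_s)$. Start with $a_\emptyset:=1$ and any $f_\emptyset\in K(\Bcal)$. If $a_s=0$, put $a_{sj}:=0$ for all $j$. If $a_s>0$ and $s$ has length $n$, then \eqref{eq:hull} provides weights $a_{sj}$, finitely many of them positive, and functions $f_{sj}\in K(\Bcal_{sj})$ such that
\[
\sum_ja_{sj}=a_s\qquad\text{and}\qquad\Big\|a_sf_s-\sum_ja_{sj}f_{sj}\Big\|_{L^1}\le2^{-n}a_s.
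\]
Here and below, terms of weight zero are omitted. The functions $f^{(n)}:=\sum_{|s|=n}a_sf_s$ lie in $K(\Bcal)$ and satisfy $\|f^{(n+1)}-f^{(n)}\|_{L^1}\le2^{-n}$. They therefore converge in $L^1$ to some $f\in K(\Bcal)$. The weights also define a probability measure $\kappa$ on $\NN^\NN$ with $\kappa([s])=a_s$.

Let $g$ be bounded and continuous on $\YY$. If $a_s>0$, then \eqref{eq:bounds} applied to $g$ and $-g$ gives
\[
\inf_{z\in[s]}\widetilde\mu_z(g)\le\langle f_s,g\rangle\le\sup_{z\in[s]}\widetilde\mu_z(g).
\]
Write $z|n$ for the first $n$ entries of $z$. Since $z\mapsto\widetilde\mu_z(g)$ is continuous, $\langle f_{z|n},g\rangle\to\widetilde\mu_z(g)$ for $\kappa$-almost every $z$. By bounded convergence,
\[
\langle f,g\rangle=\lim_n\int\langle f_{z|n},g\rangle\,\kappa(\mathrm dz)=\int\widetilde\mu_z(g)\,\kappa(\mathrm dz).
\]
So $f$ is the density of $\int\widetilde\mu\,\rho(\mathrm d\mu)$, where $\rho$ is the image of $\kappa$ under $z\mapsto\mu_z$. This measure $\rho$ is concentrated on $\Bcal$.

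Finally, $\langle f,g\rangle\le p_\Bcal(g)\le p(g)$ for all $g\in L^\infty$. By the Hahn--Banach theorem, $f$ is an $L^1$-limit of finite convex combinations of the densities of $\widetilde\mu$, $\mu\in\Pcal$. Restricting to $\XX^k$ shows that the corresponding combinations of the measures $\PP_\mu$ converge to $\int\PP_\mu\,\rho(\mathrm d\mu)$ in total variation on $\Fcal_k$, for every $k$. This mixture therefore lies in $\Pmix$.\qed

\appendix
\section{The scope of the results}\label{sec:examples}

The generators of $\Scal$ are exchangeable, and they are countable intersections of observable sets. We first show that neither requirement can be dropped from Theorem~\ref{thm:main}. The construction is a diagonalization against a universal open set, a standard device of descriptive set theory.

\begin{proposition}[Null events for coin tossing that no $e$-process detects]\label{prop:coin}
Let $\XX=\{0,1\}$. There are a countable intersection of open sets $A_0$ and an exchangeable Borel set $A\supseteq A_0$ such that $\PP_\mu[A]=0$ for every $\mu\in\Mcal$, while $\nu_\Mcal[A_0]\ge1/2$ and $\nu_\Mcal[A]=1$.
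\end{proposition}

\begin{proof}
Identify a law with its mean $\theta\in[0,1]$. Let $\Theta\subseteq[1/3,2/3]$ be a Cantor set, and fix a homeomorphism $\theta\mapsto(e_i(\theta))_{i\in\NN}$ from $\Theta$ onto $\{0,1\}^\NN$. List the countably many events in $\bigcup_n\Fcal_n$ as $C_1,C_2,\dots$. With $r_n$ as in \eqref{eq:hoeffding}, define for $\theta\in\Theta$
\[
U_\theta:=\bigcup_{i:\,e_i(\theta)=1}C_i,\qquad
T_\theta:=\bigcap_n\big\{|S_n/n-\theta|\le r_n(1/2)\big\},\qquad
F_\theta:=T_\theta\setminus U_\theta.
\]
Every observable set equals some $U_\theta$. The sets $T_\theta$ are pairwise disjoint, and $\PP_\theta[T_\theta]\ge1/2$. The set $\{(\theta,\omega):\omega\in F_\theta\}$ is compact.

Let $A_0$ consist of the lexicographically least element of each nonempty $F_\theta$. It is obtained from the compact set $\bigcup_\theta F_\theta$ by removing the projection onto $\omega$ of the $\sigma$-compact set
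\[
\{(\theta,\omega,\omega'):\omega,\omega'\in F_\theta,\ \omega'<\omega\}.
\]
Hence $A_0$ is a countable intersection of open sets. Let $A$ be the union of its images under all finite permutations. For each $\theta$, only countably many paths in $A$ satisfy $S_n/n\to\theta$, and none do unless $\theta\in\Theta$. Since $\PP_\theta$ is atomless for $\theta\in\Theta$, we get $\PP_\theta[A]=0$ for all $\theta\in[0,1]$.

Now let an observable set contain $A_0$, and write it as $U_\theta$. Then $F_\theta$ is empty, because its least element would lie in $A_0\setminus U_\theta$. Thus $T_\theta\subseteq U_\theta$ and $\PP_\theta[U_\theta]\ge1/2$. This proves that $\nu_\Mcal[A_0]\ge1/2$, and Theorem~\ref{thm:measurable}(i) gives $\nu_\Mcal[A]=1$.
\end{proof}

In the remaining examples, $\XX=\RR$ and $Z$ is an integer-valued random variable with $\EE|Z|=\infty$. We put $Z^{(n)}:=Z\one\{|Z|\le n\}$ for $n\in\NN\cup\{\infty\}$.

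\begin{example}[Theorems~\ref{thm:continuous} and~\ref{thm:measurable} give different conditions]
Let $\Pcal$ consist of the laws of $Z^{(n)}+1/(n+1)$, $n\in\NN$. The law of $Z$ lies in $\cl\Pcal$, so no continuous $\Pcal$-$e$-process diverges on $A^{(1)}$. Let $C$ be the union of the supports of the laws in $\Pcal$. The functions $\one\{X_1\notin C\}$ and $\one\{X_1-X_2\notin\ZZ\}$ have expectation zero on $\Pcal$. Any law under which both have expectation zero has finite support. So they separate the laws without a finite mean from $\Pcal$, and $\nu_\Pcal[A^{(1)}]=0$.
\end{example}

\begin{example}[Mixtures are needed in Theorem~\ref{thm:minimax}]\label{ex:mixtures}
Let $J_j:=\{0,\dots,2^j-1\}$, and consider sequences $H=(H_j)_{j\in\NN}$ with $H_j\subset J_j$ and $|H_j|=2^{j-1}$. For $n\in\NN\cup\{\infty\}$, let $\mu_{H,n}$ be the law of
\[
Z^{(n)}+\sum_{j\in\NN}2^{-j(j+1)/2}\,V_j.
\]
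Here all variables are independent, and the digit $V_j$ is uniform on $H_j$ for $j\le n$ and uniform on $J_j$ for $j>n$. The family $\Pcal$ of all $\mu_{H,n}$ with $n<\infty$ consists of compactly supported laws with Lebesgue densities. Each $\mu_{H,\infty}$ is singular and has no finite mean.

Let $\QQ_n$ be the average of $\PP_{\mu_{H,n}}$ over independent uniform choices of the sets $H_j$. Under any $\QQ_n$, the vectors formed by the $j$th digits of the first $k$ observations are independent over $j$. The $j$th vector contains a repetition with probability at most $k^22^{-j}$. Given that it does not, it is uniform on the vectors without repetitions. Hence
\[
\sup_{B\in\Fcal_k}|\QQ_n[B]-\QQ_\infty[B]|\le k^22^{-n}+k\,\PP[|Z|>n].
\]
It follows that $\QQ_\infty\in\Pmix$ and $\nu_\Pcal[A^{(1)}]=1$.

Now suppose that $\PP_\mu\in\Pmix$. Then $\mu$ has a Lebesgue density, and \eqref{eq:quadratic} shows that $\mu\in\cl\Pcal$. The laws $\mu_{H,n}$ with $n\le\infty$ form a compact set, since they depend continuously on $(H,n)$. So $\mu\in\Pcal$, and $\PP_\mu[A^{(1)}]=0$.
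\end{example}

\begin{example}[Theorem~\ref{thm:minimax} can fail without domination]\label{ex:undominated}
Choose $a:[0,1)\to\NN$ that is unbounded on every uncountable Borel set, for instance by partitioning $[0,1)$ into countably many Bernstein sets. Let $\Pcal$ consist of the laws $\mu_t$ of $t+Z^{(a(t))}$, $t\in[0,1)$. These laws have disjoint supports. Convergence of finite mixtures on $\Fcal_1$ therefore forces their weights to converge in $\ell^1$. Every $\QQ\in\Pmix$ is thus a countable mixture of the measures $\PP_{\mu_t}$, and $\QQ[A^{(1)}]=0$.

On the other hand, let $\tau$ be finite on $A^{(1)}$, let $\eps>0$, and let $\mu_t'$ be the law of $t+Z$. Then $\PP_{\mu'_t}[\tau<\infty]=1$ for all $t$. So for some $n$, the Borel set of $t$ with $\PP_{\mu'_t}[\tau\le n]>1-\eps$ is uncountable. It contains some $t$ with $n\,\PP[|Z|>a(t)]<\eps$, and for this $t$ we have $\PP_{\mu_t}[\tau\le n]>1-2\eps$. Hence $\nu_\Pcal[A^{(1)}]=1$.
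\end{example}

\end{document}
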